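\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\N}{\mathbb{N}}\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}\newcommand{\pb}{\overline{p}}
\newcommand{\sfA}{\mathsf{A}}\newcommand{\sfB}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cV}{\mathcal{V}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The extinction problem for a distylous plant population has no closed-form solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
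A self-incompatible population with two mating types dies out once either type is lost. In the standard model without pollen limitation, this event is the absorption of a nonhomogeneous nearest-neighbor random walk at the boundary of the quadrant. No explicit formula for its probability has been found, and it has been suggested that none exists. We confirm this in a precise sense. For every supercritical value of the parameter, the generating function of the extinction probabilities is hypertranscendental: it satisfies no algebraic differential equation, linear or not. This remains true if the two types are produced in unequal proportions. The proof rests on an integral equation, on an infinite chain of singularities that this equation creates, and on a monodromy criterion that takes the place of the difference Galois theory used for homogeneous walks.

\medskip\noindent
\textbf{Keywords} extinction probability $\cdot$ self-incompatibility $\cdot$ nonhomogeneous random walk $\cdot$ differential transcendence $\cdot$ Abel integral equation $\cdot$ monodromy

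\noindent
\textbf{Mathematics Subject Classification} 60J10 $\cdot$ 60J80 $\cdot$ 92D25 $\cdot$ 12H05 $\cdot$ 45E10
\end{abstract}

\section{Introduction}

A distylous species has two floral types, $\sfA$ and $\sfB$, and seeds arise only from crosses between the two. Such a population can therefore be doomed while it still has many members. \citet{BT} modeled this risk by a Markov jump process. Without pollen limitation, their model reads as follows:
\begin{itemize}
\item Each plant dies at rate $d>0$.
\item As long as both types are present, each plant produces seeds at rate $r>0$.
\item Each seed is of type $\sfA$ or $\sfB$ with probability $\frac12$, independently of everything else.
\end{itemize}
Put $\mu:=d/r$. At the jump epochs, the two subpopulation sizes form a random walk on $\N_0^2$, where $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. From $(x,y)\in\N^2$, it moves east or north with probability $\frac1{2(1+\mu)}$ each. It moves west with probability $\frac{\mu}{1+\mu}\frac{x}{x+y}$ and south with probability $\frac{\mu}{1+\mu}\frac{y}{x+y}$. Let $q_{x,y}$ be the probability that the walk, started at $(x,y)$, ever reaches an axis. This extinction probability equals $1$ if $\mu\ge1$, so we assume throughout that $0<\mu<1$.

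Three papers have studied the $q_{x,y}$. \citet{BT} proved that
\[
\mu^{x+y}\ \le\ q_{x,y}\ \le\ \mu^x+\mu^y-\mu^{x+y}.
\]
\citet{LRT} found the asymptotics along the axes. They also derived a first-order partial differential equation for the generating function and solved it in terms of the boundary values $q_{1,y}$, which remained unknown. \citet{AR} improved the bounds and showed that $\limsup_x q_{x,x}^{1/x}<\mu$. They also observed that the model is a hybrid of two others. In one, births and deaths both choose a type in proportion to its frequency, and in the other, both choose it uniformly. For each of these, the extinction probability is exactly $\mu^x+\mu^y-\mu^{x+y}$. For the hybrid, they remarked that explicit formulae seem impossible to find, surprising as this may be.

The purpose of this article is to turn that impression into a theorem. For walks in the quadrant, the usual measure of solvability is the position of the generating function in the hierarchy
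\[
\text{rational}\ \subset\ \text{algebraic}\ \subset\ \text{D-finite}\ \subset\ \text{differentially algebraic}.
\]
The last two classes consist of the solutions of linear, respectively polynomial, differential equations with polynomial coefficients. Functions outside the last class are called \emph{hypertranscendental}. The two parent models lie at the bottom of the hierarchy. Thm.~\ref{thm:main} asserts that their hybrid lies outside it, for every $\mu\in(0,1)$.

The article is organized as follows. Sec.~\ref{sec:context} places the model in a larger family, introduces a flow attached to it and discusses related work. The results are stated and interpreted in Sec.~\ref{sec:results}, and they are proved in Sec.~\ref{sec:rev}--\ref{sec:mono}.

\section{The model in a wider context}\label{sec:context}

\subsection{Unequal seed ratios}

We allow a seed to be of type $\sfA$ with probability $p\in(0,1)$ and of type $\sfB$ with probability $\pb:=1-p$. Distyly is the case $p=\frac12$. In general, the model describes a two-sex population with sex ratio $p$ that reproduces as long as both sexes are present.

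Take $r=1$, and let reproduction continue on the axes. The result is a two-type branching process with generator
\begin{align*}
Lf(x,y)\ =\ &(x+y)\big[p\,f(x+1,y)+\pb\,f(x,y+1)-f(x,y)\big]\\
&+\mu x\,[f(x-1,y)-f(x,y)]+\mu y\,[f(x,y-1)-f(x,y)].
\end{align*}
Its probability $q_{x,y}$ of hitting an axis satisfies
\begin{equation}\label{eq:harm}
Lq=0\ \text{ on }\N^2,\qquad q_{x,0}=q_{0,y}=1 .
\end{equation}

\subsection{The characteristic flow}\label{subsec:flow}

One has $L(a^xb^y)=(\dot a\,\partial_a+\dot b\,\partial_b)\,a^xb^y$, where
\begin{equation}\label{eq:flow}
\dot a=\mu-a(1+\mu-s),\qquad \dot b=\mu-b(1+\mu-s),\qquad s:=pa+\pb b .
\end{equation}
In particular, $\dot s=(1-s)(\mu-s)$. Let $(a_t(z),b_t(z))$ be the solution starting at $(0,z)$, where $z\in\C$. With $\sigma:=\pb z$, put
\[
S_t:=\frac{\mu(1-\sigma)e^t+(\sigma-\mu)e^{\mu t}}{1-\mu},\qquad
W_t:=\frac{\dot S_t}{\mu}=\frac{(1-\sigma)e^t+(\sigma-\mu)e^{\mu t}}{1-\mu}.
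\]
Writing $c$ for either coordinate, a direct check gives
\begin{equation}\label{eq:explicit}
c_t(z)=\frac{S_t+\theta\sigma}{W_t},\qquad\text{where }\theta=-1\text{ for }c=a\text{ and }\theta=p/\pb\text{ for }c=b .
\end{equation}
Two consequences will be used repeatedly. We denote the open upper half-plane by $\HH$.
\begin{itemize}
\item[(F1)] For $\sigma\ne1$, $c_t(z)\to\mu$ as $t\to\infty$, exponentially fast and locally uniformly in $z$.
\item[(F2)] For $t>0$, $c_t$ is a real M\"obius map of positive determinant, and so $c_t(\HH)=\HH$.
\end{itemize}
For (F2), note that the pole of $c_t$ lies at some $\sigma>1$. Its values at $\sigma=\mu$ and $\sigma=1$ satisfy $\mu(1+\theta e^{-t})<1+\theta e^{-\mu t}$.

The initial velocities are $\dot a_0=\mu$ and $\dot b_0=U(z):=\mu-(1+\mu)z+\pb z^2$. Both zeros of $U$ are real. We put
\[
z_1:=\frac{\mu}{\pb}\ <\ z_2:=\frac1{\pb}\ <\ z_*:=\frac{1+\mu+\sqrt{(1+\mu)^2-4\mu\pb}}{2\pb}.
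\]
Here $z_*$ is the larger zero of $U$, and $U<0$ on $[z_1,z_*)$.

\subsection{Related work}

For homogeneous walks with small steps, the kernel method \citep{FIM} leads to a functional equation on an algebraic curve. \citet{MR} and \citet{KR} disproved D-finiteness for such walks by exhibiting infinitely many singularities. \citet{DHRS} obtained hypertranscendence by applying Galois theory to a difference equation on the curve. See also \citet{DR} for weighted walks and \citet{BEFHR} for reflected Brownian motion. In our model the kernel is a differential operator, and we know of no difference equation to which that theory could be applied.

Several ingredients below come from elsewhere. The method of characteristics was brought to this model by \citet{LRT}, and their curves are the coordinatewise reciprocals of ours. The lens-shaped domains in Lem.~\ref{lem:cont} are the Poincar\'e neighborhoods of one-dimensional dynamics \citep{dMvS}. Our way of handling singularities is that of resurgence theory \citep{Ec,MS}. The observation that an infinitesimal monodromy solves the linearized equation is a simple relative of \'Ecalle's bridge equation.

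\section{Results}\label{sec:results}

\subsection{Statement of main results}

Define the generating functions
\[
Q_x(v):=\sum_{y\ge1}q_{x,y}v^y,\qquad Q(u,v):=\sum_{x\ge1}Q_x(v)u^x .
\]
By renaming the types we may suppose that $p\ge\frac12$.

\begin{theorem}\label{thm:main}
Let $0<\mu<1$, $\frac12\le p<1$ and $x\in\N$. There is no nonzero polynomial $P$, with entire functions of $v$ as coefficients, such that
\[
P\big(Q_x,Q_x',\dots,Q_x^{(n)}\big)=0 .
\]
In particular, $Q_x$ is hypertranscendental.
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, $Q(u,v)$ satisfies no algebraic differential equation in $v$ over $\C(u,v)$. In the distylous case $p=\frac12$, it satisfies none in $u$ either. For no $x\in\N$ does the sequence $(q_{x,y})_{y\ge1}$ obey a nontrivial linear recurrence with polynomial coefficients.
\end{corollary}

The second theorem describes the analytic structure behind this.

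\begin{theorem}\label{thm:sing}
Let $0<\mu<1$ and $\frac12\le p<1$. Then $Q_1$ continues holomorphically from the unit disc to the upper and lower half-planes. Its continuation to $\HH$ has a nonremovable singularity at each point of a real sequence that increases to
\[
v_*=\frac{1+\mu+\sqrt{(1+\mu)^2-4\mu\pb}}{2\mu}.
\]
\end{theorem}

\subsection{Interpretation of the results}

Take any finite expression built from elementary, hypergeometric, elliptic or Painlev\'e functions by algebraic operations, composition, inversion, differentiation and taking antiderivatives. It is differentially algebraic, so by Thm.~\ref{thm:main} it cannot equal $Q_x$. Likewise, $q_{x,y}$ is not, as a function of $y$, a finite multiple sum of proper hypergeometric terms, because such sums satisfy linear recurrences. The theorem does not exclude representations by infinite series. It makes no claim about the diagonal $q_{x,x}$ alone, or about the dependence on $\mu$.

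The obstruction comes from the interaction of the two types. If seeds inherited the type of their parent, the equations \eqref{eq:flow} would decouple and each coordinate would be monotone in time. In our model, the curve $t\mapsto b_t(z)$ can turn around, at a value $g(z)$. Through the integral equation stated below, a singularity at $g(z)$ then forces one at $z$. Repeating this step gives the chain of Thm.~\ref{thm:sing}.

Infinitely many singularities rule out D-finiteness, but they do not rule out a nonlinear equation, as the tangent function shows. For Thm.~\ref{thm:main} we argue as follows. An algebraic differential equation confines the logarithmic parts of all the singularities to a finite-dimensional space, so some of them cancel. We then encircle these singularities by one large loop. A turning point acts like an integral of order $\frac12$, which changes sign along the loop, and this sign makes the cancellation impossible. That part of the argument does not use the population model, and we state it separately as Thm.~\ref{thm:crit}.

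\subsection{An additional result}

Both theorems are derived from an exact equation for the boundary values left open by \citet{LRT}. Put
\begin{align*}
F_\sfA(z)&:=\pb\sum_{x\ge1}(1-q_{x,1})\big[(pz/\mu)^x-p^x\big],\\
F_\sfB(z)&:=p\sum_{y\ge1}(1-q_{1,y})\big[(\pb z/\mu)^y-\pb^{\,y}\big].
\end{align*}
These series converge for $|z|<\mu/p$ and $|z|<\mu/\pb$, respectively, and they vanish at $z=\mu$. Note that $F_\sfB(z)+p\,Q_1(\pb z/\mu)$ is a rational function whose only pole is $z_1$.

\begin{proposition}\label{prop:IE}
For all $\mu,p\in(0,1)$, there is a constant $C$ such that, for $z$ near $0$,
\begin{equation}\label{eq:IE}
\int_0^\infty\big[F_\sfA(a_t(z))+F_\sfB(b_t(z))\big]\,dt\ =\ \log\frac{1-z/z_2}{1-z/z_1}\ +\ C .
\end{equation}
Moreover, $\pb\sum_{x\ge1}q_{x,1}p^x+p\sum_{y\ge1}q_{1,y}\pb^{\,y}=\mu$. In the distylous case this reads $\sum_{y\ge1}2^{-y}q_{1,y}=\mu$.
\end{proposition}

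Exchanging the two types gives a companion equation to \eqref{eq:IE}.

\section{Reversibility and proof of Prop.~\ref{prop:IE}}\label{sec:rev}

For $(x,y)\ne(0,0)$, let
\[
\pi(x,y):=\frac{(x+y-1)!}{x!\,y!}\,\frac{p^x\,\pb^{\,y}}{\mu^{x+y}} .
\]
Then $\pi(x,y)(x+y)p=\pi(x+1,y)\mu(x+1)$, and similarly in the $y$-direction. Hence $L$ is symmetric with respect to $\pi$ on functions that vanish at the origin. Define
\[
f(x,y):=q_{x,y}-\mu^{x+y},\qquad \Gamma(a,b):=\sum_{(x,y)\ne(0,0)}\pi(x,y)f(x,y)\,a^xb^y .
\]

We first show that $\Gamma$ converges in a bidisc containing $(\mu,\mu)$. Run the jump chain of $L$ from $n$ plants with iid types, each of type $\sfA$ with probability $p$. Until it hits $0$, the total size follows a simple random walk $(N_k)$ with upward probability $1/(1+\mu)$. Given this walk, the types present after $k$ steps are again iid with the same law. Fix $\varrho$ with $\max(\mu,p,\pb)<\varrho<1$. A union bound gives
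\[
\sum_{x+y=n}\binom nx p^x\pb^{\,y}q_{x,y}\ \le\ 2\sum_{k\ge0}\mathbb E\varrho^{N_k}\ =\ 2\varrho^n\sum_{k\ge0}\Big(\frac{\varrho+\mu/\varrho}{1+\mu}\Big)^k .
\]
The last series is finite. Thus $\Gamma$ is holomorphic for $|a|,|b|<\mu/\varrho$.

The function $\mu^{x+y}$ is annihilated by $L$. By \eqref{eq:harm}, $Lf$ therefore vanishes on $\N^2$, while
\[
Lf(0,y)=-py\,(1-q_{1,y}),\qquad Lf(x,0)=-\pb x\,(1-q_{x,1}).
\]
Apply the symmetry of $L$ to $f$ and to $a^xb^y\mathbf 1_{\{x+y>0\}}$, with $a,b$ small. Removing the value at the origin changes $L(a^xb^y)$ by $-\mu$ at $(1,0)$ and $(0,1)$. At these two points $f=1-\mu$, and their total weight is $1/\mu$. We obtain
\[
(\dot a\,\partial_a+\dot b\,\partial_b)\Gamma\ =\ 1-\mu-\pb\sum_{x\ge1}(1-q_{x,1})(pa/\mu)^x-p\sum_{y\ge1}(1-q_{1,y})(\pb b/\mu)^y ,
\]
and this extends to the whole bidisc. The left-hand side vanishes at $(\mu,\mu)$. This gives the second assertion, and it shows that the right-hand side equals $-F_\sfA(a)-F_\sfB(b)$.

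For small $z$, the orbit of $(0,z)$ stays close to the segment from $(0,0)$ to $(\mu,\mu)$. Integrating along it shows that the integral in \eqref{eq:IE} equals $\Gamma(0,z)-\Gamma(\mu,\mu)$. Finally, $\Gamma(0,z)=\sum_{y\ge1}y^{-1}(1-\mu^y)(z/z_1)^y$ is the logarithm in \eqref{eq:IE}. \qed

\section{Analytic continuation and proof of Thm.~\ref{thm:sing}}\label{sec:cont}

\subsection{Singularities and two integral operators}

We write $f_1\equiv f_2$ at $\zeta$ if $f_1-f_2$ extends holomorphically to a neighborhood of $\zeta$.

A \emph{singularity of radius $\rho_0\ge0$} at $\zeta$ is a holomorphic function on the universal cover of an annulus $\rho_0<|z-\zeta|<\rho$, taken modulo functions holomorphic in the disc $|z-\zeta|<\rho$. The outer radius $\rho$ may be decreased. Let $M$ denote continuation once around the annulus, counterclockwise. A singularity of radius $0$ is called \emph{isolated}. It is called \emph{admissible} if it is isolated, nonzero and annihilated by $(M^2-1)^2$. Poles, logarithms and square roots are examples.

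Suppose that $f$ is holomorphic in $\HH$ and continues to the cover of a punctured disc around $\zeta\in\R$. We then write $[f]_\zeta$ for its singularity, with $\HH$ corresponding to $0<\arg(z-\zeta)<\pi$.

Let $D$ be a disc centered at $\zeta$, let $k$ be holomorphic on $D\times D$, and let $o\in D$ be a base point. Define
\[
\cV_kf(z):=\int_z^ok(z,w)f(w)\,dw,\qquad \cA_kf(z):=\int_z^o\frac{k(z,w)f(w)}{\sqrt{w-z}}\,dw .
\]
We consider $\cA_kf$ for $|z-\zeta|<|o-\zeta|$ and fix a branch of $\sqrt{o-z}$ there. On an annulus, the path runs radially from $z$ to the circle through $o$, and then along that circle. Both operators preserve holomorphy at $\zeta$, and moving $o$ only adds a holomorphic function. They therefore act on singularities.

\begin{lemma}\label{lem:ops}
In (a) and (b), assume that $k(z,z)\ne0$ on $D$.
\begin{itemize}
\item[(a)] There is a holomorphic $\tilde k$ on $D\times D$ such that $\cV_k$ is inverted by
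\[
\cV_k^{-1}h:=-h'/k(z,z)+\cV_{\tilde k}h' .
\]
In particular, $f$ continues along every path in $D$ along which $\cV_kf$ does.
\item[(b)] $\cA_1\cA_k=\cV_{k^*}$ for a holomorphic $k^*$ with $k^*(z,z)=\pi k(z,z)$. Thus $\cA_k^{-1}:=\cV_{k^*}^{-1}\cA_1$ is a left inverse of $\cA_k$.
\item[(c)] On singularities of any radius, $M\cV_k=\cV_kM$ and $M\cA_k=-\cA_kM$. Hence $\cV_k^{-1}$ commutes with $M$, and $\cA_k^{-1}$ anticommutes with it.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The relation $(\cV_kf)'=-k(z,z)f+\cV_{\partial_zk}f$ is a Volterra equation of the second kind. On compact sets, its $j$th iterated kernel is bounded by $C^j|z-w|^{j-1}/(j-1)!$. So the resolvent kernel is holomorphic on $D\times D$.

(b) Fubini's theorem gives $k^*(z,w)=\int_0^1k(z+\tau(w-z),w)\,(\tau(1-\tau))^{-1/2}\,d\tau$.

(c) When $z$ turns once, the path gains one full circle next to $o$. The integral over this circle is holomorphic in the disc. On the rest of the path, $f$ is replaced by $Mf$ and $\sqrt{w-z}$ changes sign.
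\end{proof}

\subsection{Continuation to the half-planes}

In this subsection and the next, $p\in(0,1)$ is arbitrary.

\begin{lemma}\label{lem:cont}
$F_\sfA$ and $F_\sfB$ continue holomorphically to the upper and lower half-planes, and \eqref{eq:IE} holds there.
\end{lemma}

\begin{proof}
Fix $R$ with $\mu<R<\min(\mu/p,\mu/\pb)$. For $\frac\pi2\le\vartheta<\pi$, put
\[
\Omega_\vartheta:=\Big\{z:\ \Big|\arg\frac{R+z}{R-z}\Big|<\vartheta\Big\}.
\]
These bounded domains increase from the disc $|z|<R$, and their union contains both half-planes.

If $z\in[-R,R]$, then $s<\mu$ along the orbit. By \eqref{eq:flow}, $\dot c<0$ when $c=R$ and $\dot c>0$ when $c=-R$. So for $t>0$, $c_t$ maps $[-R,R]$ into $(-R,R)$. In the coordinate $(R+z)/(R-z)$, it is therefore a M\"obius map with four positive coefficients. It follows that $c_t(\overline{\Omega_\vartheta})\subset\Omega_\vartheta$. The same holds for the flow of the companion equation.

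Suppose that $F_\sfA$ and $F_\sfB$ are holomorphic in $\Omega_\vartheta$. By (F1) and the identity theorem, \eqref{eq:IE} holds in $\Omega_\vartheta$. Let $\zeta$ be a nonreal boundary point, and let $t_1>0$ be small. The integral of $F_\sfA(a_t(z))$ over $[0,\infty)$ and that of $F_\sfB(b_t(z))$ over $[t_1,\infty)$ are holomorphic at $\zeta$. Therefore
\[
\int_0^{t_1}F_\sfB(b_t(z))\,dt\equiv0\quad\text{at }\zeta .
\]
Since $U(\zeta)\ne0$, we may substitute $w=b_t(z)$. This gives $\cV_kF_\sfB\equiv0$, with $k(z,z)=1/U(z)$ and base point $b_{t_1}(\zeta)\in\Omega_\vartheta$. By Lem.~\ref{lem:ops}(a), $F_\sfB$ extends across $\zeta$. The companion equation does the same for $F_\sfA$.

Both functions are also holomorphic at $\pm R$. By compactness, they extend to some $\Omega_{\vartheta'}$ with $\vartheta'>\vartheta$. The set of attainable $\vartheta$ is thus open and closed in $[\frac\pi2,\pi)$.
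\end{proof}

\subsection{Turning points and the propagation of singularities}

For real $z$, we regard $t\mapsto a_t(z)$ and $t\mapsto b_t(z)$, $t\ge0$, as curves in $\R\cup\{\infty\}$.

\begin{lemma}\label{lem:turn}
\begin{itemize}
\item[(a)] If $z=z_1$, neither curve has a critical point.
\item[(b)] If $z_1<z<z_2$, then $\dot b<0$. The curve $a$ has exactly one critical point, a nondegenerate maximum with value $\psi(z)$. The map $\psi:(z_1,z_2)\to(\mu,1)$ is an analytic bijection with $\psi'>0$.
\item[(c)] If $z_2<z<z_*$, then $a$ has no critical point. The curve $b$ has exactly one, a nondegenerate local minimum with value $g(z)<z$. The map $g:(z_2,z_*)\to(1,z_*)$ is an analytic bijection with $g'>0$. It extends holomorphically to $z_*$, with $g(z)=z-\gamma(z-z_*)^2+\cdots$ and $\gamma>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:explicit}, the critical points, including any at $\infty$, are the zeros of
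\[
H(t):=e^{-\mu t}W_t^2\,\dot c_t=(\sigma-1)(\sigma-\mu)e^t+\frac{\theta\sigma}{1-\mu}\big[(\sigma-1)e^{(1-\mu)t}-\mu(\sigma-\mu)\big].
\]
We have $H(0)=\mu>0$ for $c=a$ and $H(0)=U(z)<0$ for $c=b$. Moreover,
\[
H'(t)=(\sigma-1)e^{(1-\mu)t}\big[(\sigma-\mu)e^{\mu t}+\theta\sigma\big].
\]
The sign of $H'$ gives all claims on the number and nondegeneracy of the critical points, except for $c=a$ and $\sigma>1$. In that case, $H$ is minimal when $e^{\mu t}=\sigma/(\sigma-\mu)$. Its value there is
\[
\frac{\mu\sigma}{1-\mu}\big[\sigma-\mu-(\sigma-1)e^{(1-\mu)t}\big].
\]
This is positive, because $(\sigma-1)^\mu\sigma^{1-\mu}<\sigma-\mu$ by the inequality of arithmetic and geometric means.

At a critical point, \eqref{eq:flow} gives
\begin{equation}\label{eq:crit}
c=\frac{\mu}{1+\mu-s}.
\end{equation}
The derivative of the critical value with respect to $z$ is $\partial_zc_t$, which is positive by (F2).

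In (b), we have $\mu<s\le\sigma<1$. So $\psi\in(\mu,1)$, and $\psi\to\mu$ as $z\downarrow z_1$. Since $a_t(z_2)=1-e^{-\mu t}$, also $\psi\to1$ as $z\uparrow z_2$.

In (c), $b$ tends to $+\infty$ at the zero of $W$, so the minimum comes earlier. There $b>0$ and $s>1$, whence $g>1$ by \eqref{eq:crit}. Since $b_t(z_2)=1+\theta e^{-\mu t}$, we get $g\to1$ as $z\downarrow z_2$. Finally, at $(t,z)=(0,z_*)$ we have $\dot b=0$ and $\ddot b=b\dot s>0$. The implicit function theorem then gives $g(z)=z-U(z)^2/(2\ddot b)+O(|z-z_*|^3)$, and $U'(z_*)\ne0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\zeta\in[z_1,z_*)$ with $\zeta\ne z_2$. There are local kernels $k$ and $l$, nonzero on the diagonal, such that at $\zeta$, for $z\in\HH$,
\[
\cV_kF_\sfB(z)\ \equiv\
\begin{cases}
\log(z-z_1),&\text{if }\zeta=z_1,\\
(\cA_lF_\sfA)(\psi(z)),&\text{if }z_1<\zeta<z_2,\\
(\cA_lF_\sfB)(g(z)),&\text{if }z_2<\zeta<z_*.
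\end{cases}
\]
Moreover, there are $\alpha_0,\beta_0$, holomorphic near $(z_*,z_*)$ with $\alpha_0(z_*,z_*)\ne0$, such that for all $\zeta<z_*$ close to $z_*$ the last relation takes the form
\begin{equation}\label{eq:fold}
\int_z^o\Big(\frac{\alpha_0(\xi,w)}{\sqrt{w-\xi}}-\beta_0(\xi,w)\Big)F_\sfB(w)\,dw\ \equiv\ 2\int_\xi^{o'}\frac{\alpha_0(\xi,w)}{\sqrt{w-\xi}}\,F_\sfB(w)\,dw .
\end{equation}
Here $\xi=g(z)$, the base points $o,o'\in\HH$ are near $\zeta$ and $g(\zeta)$, and the square roots are principal.
\end{lemma}

\begin{proof}
Let $c$ be $a$ or $b$, and let $F$ be the corresponding function in \eqref{eq:IE}. For large $T$, the integral of $F(c_t(z))$ over $[T,\infty)$ is holomorphic at $\zeta$, by (F1). Remove from $[0,T]$ a short initial interval, and a short interval around the critical time if there is one.

On a remaining interval, $\dot c_t(\zeta)$ has a constant sign $\pm$, and $\partial_zc_t>0$. Near a pole, read $-1/c$ for $c$. Take $\eps>0$ small. By the mean value theorem, $c_{t\pm i\tau}(z)\in\HH$ for $0\le\tau\le\eps$ and all $z\in\HH$ near $\zeta$. For $\tau=\eps$, this holds for all complex $z$ near $\zeta$. We may therefore shift the interval by $\pm i\eps$, after which its contribution is holomorphic at $\zeta$. The vertical connecting segments are attached to the neighboring pieces.

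The initial piece of $a$ stays near $0$, so it contributes a holomorphic function. The initial piece of $b$ gives a term $\cV_kF_\sfB$ under the substitution $w=b_t(z)$, because $U(\zeta)\ne0$.

Near a critical time, the Morse lemma with a parameter provides a real analytic coordinate $u$, increasing in $t$, such that $w:=c_t(z)=\xi\pm u^2$. Here $\xi$ is $g(z)$ or $\psi(z)$, and it lies in $\HH$. Splitting $dt/du$ into its even and odd parts, we write
\begin{equation}\label{eq:dt}
dt=2\big(\alpha_0(\xi,w)+u\,\beta_0(\xi,w)\big)\,du,\qquad\alpha_0\ne0 .
\end{equation}
The path lies in the set $\{u:\Im(\xi\pm u^2)>0\}$, which is star-shaped about $0$. Its two ends lie in opposite quadrants. Up to a holomorphic term, it can thus be replaced by a segment $[-u_1,u_1]$ with $\xi\pm u_1^2=o'$ fixed. The odd part cancels. What remains is $2(\cA_{\alpha_0}F)(\xi)$ for a minimum, and a nonzero constant times this for a maximum. With Lem.~\ref{lem:turn} and \eqref{eq:IE}, the first assertion follows.

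For $\zeta$ near $z_*$, use a single Morse coordinate at $(t,z)=(0,z_*)$. It covers the initial piece as well. On that piece, $u=-\sqrt{w-\xi}$, so that $dt=(\beta_0-\alpha_0/\sqrt{w-\xi})\,dw$ by \eqref{eq:dt}. This gives \eqref{eq:fold}.
\end{proof}

Lem.~\ref{lem:ops} and \ref{lem:local} have two consequences.
\begin{itemize}
\item[(P1)] Near $z_1$, we have $F_\sfB=\kappa/(z-z_1)+J\log(z-z_1)+K$, with $J,K$ holomorphic and $\kappa\ne0$ real. This singularity is admissible. By symmetry, the same holds for $F_\sfA$ at $\mu/p$.
\item[(P2)] Let $\zeta\in(z_1,z_2)$. If $F_\sfA$ is holomorphic at $\psi(\zeta)$, or has an admissible singularity there, then $F_\sfB$ has the same property at $\zeta$. For $\zeta\in(z_2,z_*)$, these properties pass in the same way from $F_\sfB$ at $g(\zeta)$ to $F_\sfB$ at $\zeta$.
\end{itemize}
Indeed, $\cV_k^{-1}\cA_l$ is injective on singularities and commutes with $M^2$.

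\subsection{The first singularity and proof of Thm.~\ref{thm:sing}}

\begin{lemma}\label{lem:start}
If $p\ge\frac12$, then $F_\sfB$ has an admissible singularity at some $\zeta_0\in(1,z_2]$.
\end{lemma}

\begin{proof}
\emph{Case $\mu>\pb$.} Take $\zeta_0=z_1$ and use (P1).

\smallskip
\emph{Case $\mu<p$.} Take $\zeta_0=\psi^{-1}(\mu/p)$ and use (P1) and (P2). At the maximum of $a$, \eqref{eq:crit} gives $s=1+\mu-p$, that is, $b=1$. Since $b$ decreases from $\zeta_0$, we have $\zeta_0>1$.

\smallskip
\emph{Case $\mu=p=\frac12$.} This is the only case left. Here $F_\sfA=F_\sfB=:F$, $z_1=1$ and $z_2=2$, and we take $\zeta_0=2$. By (P2), $F$ continues from $\HH$ across $(1,2)$. So \eqref{eq:IE} holds for real $z\in(1,2)$, with the path of $b$ indented above $1$.

Put $\eta:=z(2-z)/(z-1)^2$, which is a local coordinate at $2$. With $\tau=e^{t/2}$, the relation $w=c_t(z)$ becomes
\[
(1-\sigma)(2w-1)\tau^2+(2\sigma-1)(w-1)\tau=\pm\sigma,
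\]
with $+$ for $b$ and $-$ for $a$. Differentiating, we find
\[
dt=-\frac{2\,dw}{2w-1}-\frac{2w\,dw}{(2w-1)\sqrt{(w-1)^2\pm\eta(2w-1)}} .
\]
The root is positive along $b$. Along $a$, it changes from negative to positive at the maximum.

Near $w=1$, put $\xi:=(w-1)/\sqrt{2w-1}$ and $G(\xi):=F(w)$. The second term of $dt$ is then $-2\,d\xi/\sqrt{\xi^2\pm\eta}$, while the first term contributes a constant there. Since $F(\frac12)=0$, the parts of the paths away from $w=1$ and $w=2$ contribute functions holomorphic at $\eta=0$. Therefore
\begin{equation}\label{eq:half}
\cV_kF+2I_++4I_-\equiv\log(2-z)\quad\text{at }2,
\end{equation}
where $k(2,2)\ne0$ and, for a small $\delta>0$,
\[
I_+:=\int_{-\delta}^{\delta}\frac{G(\xi+i0)}{\sqrt{\xi^2+\eta}}\,d\xi,\qquad
I_-:=\int_{\sqrt\eta}^{\delta}\frac{G(-\xi)}{\sqrt{\xi^2-\eta}}\,d\xi .
\]

By (P1), $G(\xi)=\kappa/\xi+J_0(\xi)\log\xi+K_0(\xi)$ with $J_0,K_0$ holomorphic. The pole contributes $-i\pi\kappa/\sqrt\eta$ to $I_+$. Substitute $\nu=\xi^2$ in $I_-$ and in the rest of $I_+$. They become sums of terms
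\[
\int_\eta^{\delta^2}\frac{\varphi(\nu)\,d\nu}{\sqrt{\nu\pm\eta}}\qquad\text{and}\qquad\sqrt\eta\int_0^1\frac{\varphi(\eta\tau)\,d\tau}{\sqrt{1+\tau}},\qquad\text{with }(M^2-1)^2\varphi=0 .
\]
On both kinds of term, $M$ acts by $\varphi\mapsto-M\varphi$, modulo holomorphic functions. For the first kind, this is the proof of Lem.~\ref{lem:ops}(c). By \eqref{eq:half} and Lem.~\ref{lem:ops}, $F$ thus has an isolated singularity at $2$ that is annihilated by $(M^2-1)^2$.

It remains to see that this singularity is nonzero. As $\eta\downarrow0$, $I_-$ is real and $I_+=-i\pi\kappa/\sqrt\eta+O(\log^2\eta)$. So $\Im\cV_kF$ is unbounded by \eqref{eq:half}, and $F$ cannot be holomorphic at $2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:sing}]
Put $\zeta_{j+1}:=g^{-1}(\zeta_j)$ for $j\ge0$. By Lem.~\ref{lem:turn}(c), these points increase to $z_*$. By Lem.~\ref{lem:start} and (P2), $F_\sfB$ has an admissible singularity at each of them. Together with Lem.~\ref{lem:cont}, this gives the theorem, with the singular points $\pb\zeta_j/\mu$, $j\ge1$.
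\end{proof}

\section{Monodromy analysis and proof of Thm.~\ref{thm:main}}\label{sec:mono}

\subsection{A criterion for hypertranscendence}

Let $\Pi:=\{\Re z>0\}$. Let $\alpha,\beta$ be holomorphic on $\Pi\times\Pi$, with $\alpha(z,z)\ne0$. With real base points to the right and principal square roots, put
\[
\cA:=\cA_\alpha,\qquad
\cE f(z):=\int_{z+1}^o\Big(\frac{\alpha(z,w)}{\sqrt{w-z}}-\beta(z,w)\Big)f(w)\,dw,\qquad
\cT:=\tfrac12\cA^{-1}\cE .
\]
For $z$ near $m$ and $w$ near $m+1$, the kernel of $\cE$ is holomorphic. So $\cE$ maps isolated singularities at $m+1$ to isolated singularities at $m$, and it commutes with $M$. On \emph{isolated} singularities, therefore, $M\cT=-\cT M$.

\begin{theorem}\label{thm:crit}
Let $f$ be holomorphic in $\Pi\cap\HH$, with an admissible singularity at every $m\in\N$. Suppose that
\[
\cE[f]_{m+1}=2\cA[f]_m\quad\text{for all }m\in\N .
\]
Then $f$ satisfies no algebraic differential equation with coefficients holomorphic in $\Pi$.
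\end{theorem}

\begin{proof}
Suppose that $P(f,f',\dots,f^{(n)})=0$ with $P\ne0$. Choose $P$ of minimal order $n$, and then of minimal degree in its last variable. The \emph{linearized equation}
\begin{equation}\label{eq:lin}
\sum_{j=0}^n\partial_jP(f,\dots,f^{(n)})\,J^{(j)}=0
\end{equation}
has holomorphic coefficients in $\Pi\cap\HH$. By minimality, its leading coefficient is not identically zero.

\medskip
\emph{Step 1: each singularity yields a solution of \eqref{eq:lin}.}
Near $m\in\N$, put $\Delta:=M^2-1$. The function $\Delta^2f$ is holomorphic at $m$, so $\Delta^3f=0$. Hence
\[
M^{2j}f=f+j\Delta f+\tbinom j2\Delta^2f,\qquad j\in\N .
\]
All these branches are annihilated by $P$. Substituting them into $P$ gives a polynomial in $j$, which must vanish identically. Its linear coefficient shows that $J_m:=\Delta f-\frac12\Delta^2f$ solves \eqref{eq:lin}. We can write
\[
J_m=(1-M^{-1})f_m,\qquad f_m:=\tfrac12M(M+1)(3-M^2)f\quad\text{near }m .
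\]

By hypothesis, $\cT[f]_{m+1}=[f]_m$. Since $\cT^2$ commutes with $M$, it follows that
\begin{equation}\label{eq:T2}
\cT^2[f_m]=[f_{m-2}] .
\end{equation}
The operators $M$ and $3-M^2$ are invertible on $\ker\Delta^2$. So $[f_m]\ne0$ if and only if $(M+1)[f]_m\ne0$. If $(M+1)[f]_1=0$, then $\cT(M+1)[f]_2=(1-M)[f]_1=2[f]_1\ne0$. Thus $[f_1]$ or $[f_2]$ is nonzero. By \eqref{eq:T2}, $[f_m]\ne0$ for all $m$ of one parity.

\medskip
\emph{Step 2: a linear relation.}
Let $I:=\{m_0,m_0+2,\dots,m_0+4n\}$, where $m_0$ has this parity. Let $D$ be a disc with center $\omega:=m_0+4n+1$ and radius much larger than $4n+4$. We take $m_0$ so large that $\overline D\subset\Pi$. Below we perform a bounded number of integrations, with real base points near the right end of $D$. Each may reduce the radius by at most $2$, and we keep the name $D$ for the smaller discs.

Choose $\eps\in(0,\frac12)$ such that $f_m$ is defined on the cover of $0<|z-m|<\eps$ for all $m\in I\cup(I-2)$. The zeros of the leading coefficient of \eqref{eq:lin} are isolated in $\Pi\cap\HH$. So there are $0<h_1<h_2<\eps$ such that none of them lies in the convex set
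\[
\Sigma:=\{z\in\overline D:\ h_1\le\Im z\le h_2\}.
\]
These $J_m$ therefore continue to $\Sigma$, where they lie in a space of dimension $n$. The $2n+1$ pairs $(J_m,J_{m-2})$, $m\in I$, are then linearly dependent. So there are constants $e_m$, not all zero, such that
\begin{equation}\label{eq:rel}
\sum_{m\in I}e_mJ_m=\sum_{m\in I}e_mJ_{m-2}=0\quad\text{on }\Sigma .
\end{equation}

\medskip
\emph{Step 3: functions with a single cut.}
Let $\ell_m(h)$ be the cut that runs vertically from $m$ to $m+ih$, and then horizontally to the left. Call a holomorphic function on $D\cap\{\Re z>m\}$ \emph{of class $m$} if it continues to each of the following:
\[
D\setminus\ell_m(h_1),\qquad D\setminus\ell_m(h_2),\qquad\text{the cover of }0<|z-m|<\eps .
\]
Its \emph{jump} is the first continuation minus the second, on the half-strip $h_1<\Im z<h_2$, $\Re z<m$. Near $m$, the jump is obtained by applying $1-M^{-1}$ to the function. So it is determined by the singularity at $m$.

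For $m\in I$, define
\[
\Phi_m(z):=\frac1{2\pi i}\int_{\ell}\frac{J_m(w)}{w-z}\,dw-\frac1{2\pi i}\int_{|w-m|=\delta}\frac{f_m(w)}{w-z}\,dw .
\]
Here $\delta<|z-m|$ is small, and the circle is run from argument $-\frac{3\pi}2$ to $\frac\pi2$. The path $\ell$ follows $\ell_m(h_1)$ from $\partial D$ to $m+i\delta$. By Cauchy's theorem, $\Phi_m$ does not depend on $\delta$, and $\Phi_m-f_m$ is holomorphic in $|z-m|<\eps$. The path $\ell$ can also be deformed inside $\Sigma$ and the upper half of this small disc. Hence $\Phi_m$ is of class $m$, with singularity $[f_m]$ and jump $J_m$.

The operators $\cV_k$ and $\cA_k$ preserve class $m$. Indeed, every point off a cut can be joined to the base point by a path that avoids the cut and has increasing real part. Along such a path the principal square root can be used. Near $m$, the integral differs from the local one of Lem.~\ref{lem:ops} by an integral along the real axis, which is holomorphic at $m$. For the same reasons, $\cE$ maps class $m$ to class $m-1$, because $\Re(w-z)\ge1$ along such a path from $z+1$.

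By Lem.~\ref{lem:ops}(a) and (b), $\cT$ therefore maps class $m$ to class $m-1$, consistently with its action on isolated singularities. By \eqref{eq:T2}, $\cT^2\Phi_m$ has singularity $[f_{m-2}]$. Its jump is thus $J_{m-2}$, first near $m-2$ and then on the whole half-strip.

\medskip
\emph{Step 4: one large loop.}
Put $\Phi:=\sum_{m\in I}e_m\Phi_m$. By \eqref{eq:rel}, the jumps of $\Phi$ add up to zero to the left of $m_0-2$, and so do those of $\cT^2\Phi$. Both functions are therefore single-valued on the annulus $D\cap\{|z-\omega|>4n+4\}$. From now on we regard them as singularities of positive radius at $\omega$, and $M$ refers to this annulus. We have
\begin{equation}\label{eq:even}
M\Phi=\Phi,\qquad M\cT^2\Phi=\cT^2\Phi .
\end{equation}

On the real axis to the right of the hole, $\cE=\cA-\cR$, where
\[
\cR\varphi(z):=\cV_\beta\varphi(z)+\int_0^1\Big(\frac{\alpha(z,z+\tau)}{\sqrt\tau}-\beta(z,z+\tau)\Big)\varphi(z+\tau)\,d\tau .
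\]
This formula defines $\cR$ on singularities at $\omega$, at the cost of increasing their radius by $1$. It also shows that $\cR$ commutes with $M$. By Lem.~\ref{lem:ops}(c), $\cX:=\cA^{-1}\cR$ anticommutes with $M$. Since $2\cT=1-\cX$, we get
\[
4\cT^2\Phi=\Phi-2\cX\Phi+\cX^2\Phi,\qquad 4M\cT^2\Phi=\Phi+2\cX\Phi+\cX^2\Phi .
\]
By \eqref{eq:even}, $\cX\Phi$ is the zero singularity. In other words, $\Phi-2\cT\Phi$ extends holomorphically to a disc that contains $I$.

Let $m^*$ be the largest $m\in I$ with $e_m\ne0$. By Step 3, $\cT\Phi$ and all $\Phi_m$ with $m<m^*$ are holomorphic in $D\cap\{\Re z>m^*-1\}$. Hence $\Phi_{m^*}$ is holomorphic at $m^*$. This contradicts $[f_{m^*}]\ne0$.
\end{proof}

\subsection{Proofs of Thm.~\ref{thm:main} and of Cor.~\ref{cor}}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
We begin with $x=1$. By Lem.~\ref{lem:turn}(c), $g^{-1}(z)=z+\gamma(z-z_*)^2+\cdots$ is a parabolic germ. The theorem on Fatou coordinates \citep[\S10]{Mi} provides a univalent map $\chi$ from a right half-plane onto an attracting petal, such that
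\[
\chi(z+1)=g^{-1}(\chi(z)),\qquad \chi(z)\to z_*\ \text{ as }\Re z\to\infty .
\]
This map is unique up to a translation of the variable. Since $g$ is real, $\chi$ can be taken real and increasing on the real axis, and it then maps points of $\HH$ into $\HH$. After a real translation, $\chi$ maps $\Pi$ into the neighborhood of $z_*$ on which $\alpha_0$ and $\beta_0$ are defined and $\alpha_0\ne0$. We may also arrange that $\chi(m)=\zeta_{m+j}$ for some fixed $j$ and all $m\in\N$.

The function $f:=F_\sfB\circ\chi$ is holomorphic in $\Pi\cap\HH$, and it has an admissible singularity at each $m\in\N$. By univalence, $(\chi(w)-\chi(z))/(w-z)$ has no zeros on $\Pi\times\Pi$. Let $\Lambda(z,w)$ be its square root that is positive for real arguments, and put
\[
\alpha(z,w):=\frac{\alpha_0(\chi(z),\chi(w))\,\chi'(w)}{\Lambda(z,w)},\qquad
\beta(z,w):=\beta_0(\chi(z),\chi(w))\,\chi'(w).
\]
With $\xi=\chi(z)$, relation \eqref{eq:fold} becomes $\cE[f]_{m+1}=2\cA[f]_m$. So Thm.~\ref{thm:crit} applies to $f$.

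An algebraic differential equation for $Q_1$ with entire coefficients would persist in $\HH$. Since $\chi'\ne0$, it would give a nontrivial equation for $f$ with coefficients holomorphic in $\Pi$. This proves the theorem for $x=1$.

For $x\ge2$, solve \eqref{eq:harm} for $q_{x+1,y}$ and use induction on $x$. For $y\ge x$, this gives
\[
q_{x,y}=R_x(y)+\sum_{|j|<x}R_{x,j}(y)\,q_{1,y+j},
\]
with rational functions $R_x,R_{x,j}$ and $R_{x,x-1}=(-\pb/p)^{x-1}\ne0$. Clear denominators and pass to generating functions. We find that $L_1Q_1-L_2Q_x$ is rational, for some linear differential operators $L_1\ne0$ and $L_2$ over $\C(v)$. If $Q_x$ were differentially algebraic over the field of meromorphic functions on $\C$, then $Q_1$ would be as well. This has just been excluded.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor}]
An equation in $v$ for $Q$ gives one for $Q/u$, with coefficients in $\C[u,v]$. Divide it by the highest possible power of $u$ and set $u=0$. The result is a nontrivial equation for $Q_1$, contrary to Thm.~\ref{thm:main}. If $p=\frac12$, then $Q$ is symmetric, which gives the claim for $u$. Finally, a linear recurrence with polynomial coefficients for $(q_{x,y})_{y\ge1}$ would make $Q_x$ D-finite.
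\end{proof}

\end{document}
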